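\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathscr{O}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\PP}{\mathbb{P}}
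\newcommand{\Dqc}{D_{\operatorname{QCoh}}}
\newcommand{\Dp}{D_{\operatorname{perf}}}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}

\title{Generating derived categories by two line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orlov proved that the derived category of a projective variety of dimension $n$ is generated by $n+1$ line bundles. We decide whether this number can be lowered. It cannot be lowered on any variety of Picard rank one. On the other hand, every smooth projective variety has a smooth blowup whose derived category is generated by just two line bundles. Every number between $2$ and $n+1$ occurs as the minimum on a smooth projective toric $n$-fold. We also find the minimum for all smooth projective surfaces: it is two if the surface contains a curve of negative self-intersection, and three otherwise.
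\end{abstract}

\tableofcontents

\section{Introduction}

A projective variety carries a great many coherent sheaves, but its derived category is controlled by very few of them. There is a single perfect complex from which all others are obtained by shifts, cones and direct summands \cite{BV}, and this is what allows the category to be studied as the category of modules over a dg algebra. The most convenient generators are sums of line bundles. On $\PP^n$ one can take $\cO,\cO(1),\dots,\cO(n)$ by a theorem of Beilinson \cite{Bei}, and Orlov \cite[Theorem 4]{Orl} showed that the same recipe always works:

\medskip
($\ast$) \emph{If $\cA$ is a very ample line bundle on a projective variety $X$ of dimension $n$, then the $n+1$ line bundles $\cO_X,\cA,\dots,\cA^{\otimes n}$ generate $\Dp(X)$.}
\medskip

\noindent Ampleness is not necessary for the powers of a line bundle to generate. The first example on a projective variety, the blowup of $\PP^2$ in a point, was given by Libli \cite{Lib} in answer to a question of Brav \cite{Bra}. Ito and Olander \cite{IO} then proved that the powers of $\cL$ generate $\Dp(X)$ exactly when $\cL$ or $\cL^{-1}$ is big on each subvariety of $X$, and gave a similar criterion for finitely generated groups of line bundles. These results say which groups of line bundles generate. They do not say how many line bundles one has to use, and that is the problem we take up here.

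Write $\gamma(X)$ for the least number of line bundles which generate $\Dp(X)$. Is the bound $\gamma(X)\le \dim X+1$ in ($\ast$) an equality? If not, must $\gamma(X)$ at least grow with the dimension?

There are reasons to expect so. The number $n+1$ arises from the Koszul complex on $n+1$ sections of $\cA$ without common zeros, and fewer sections always have a common zero. For any $n$ line bundles on $\PP^n$, Eisenbud and Schreyer \cite{ES09} constructed a non-zero vector bundle orthogonal to all of them, so $\gamma(\PP^n)=n+1$. On a general variety, a non-zero coherent sheaf right orthogonal to $\cA,\dots,\cA^{\otimes n}$ is the same thing as an Ulrich sheaf, so our problem is related to the existence problem for Ulrich sheaves posed in \cite{ES03}; see also \cite{Yos}. Our main result is that the answer to both questions is nevertheless negative, in every birational class. We work over an algebraically closed field of any characteristic.

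\begin{theorem}\label{thm-introblowup}
Let $X$ be a smooth projective variety of dimension $n\ge1$. There is a composition $X'\to X$ of at most $n$ blowups in smooth centers of codimension two, and a line bundle $\cL$ on $X'$, such that $\cO_{X'}$ and $\cL$ generate $\Dp(X')$.
\end{theorem}

One line bundle never suffices in positive dimension, so this is optimal. The proof is in Section \ref{section-main}. It rests on the observation that if a section of $\cL$ has disconnected zero divisor, then its cokernel splits, and the summands produce new line bundles in the thick subcategory generated by $\cO$ and $\cL$. We construct towers of $\PP^1$-bundles on which this happens at every level, and then show that any smooth projective variety has a blowup which is finite over such a tower.

For $n\geq 2$ the line bundle in Theorem \ref{thm-introblowup} is necessarily far from ample, because of the following lower bound.

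\begin{theorem}\label{thm-introlower}
Let $X$ be a projective variety of dimension $n\geq 1$ and let $\cA$ be an ample line bundle on $X$. No $n$ line bundles numerically proportional to $\cA$ generate $\Dp(X)$. In particular, $\gamma(X)=n+1$ if $X$ has Picard rank one.
\end{theorem}

Thus ($\ast$) is sharp for every polarized variety, whether or not it has an Ulrich sheaf. We prove this in Section \ref{section-lower} by reduction to positive characteristic. The sheaves used there are a variant of the lim Ulrich sequences of Ma \cite{Ma} and Iyengar--Ma--Walker \cite{IMW}. The idea of combining Frobenius with line bundles on $(\PP^1)^n$ is theirs, and the use of such line bundles goes back to \cite{ES09}.

In dimension two the two phenomena together give a complete answer.

\begin{theorem}\label{thm-introsurface}
Let $X$ be a smooth projective surface. Then $\gamma(X)=2$ if $X$ contains an integral curve $C$ with $C^2<0$, and $\gamma(X)=3$ otherwise.
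\end{theorem}

This is proved in Section \ref{section-examples}, where we also show that there are no further restrictions on $\gamma$ in terms of the dimension.

\begin{theorem}\label{thm-introtoric}
For all integers $2\le r\le n+1$ there is a smooth projective toric variety $X$ of dimension $n$ with $\gamma(X)=r$.
\end{theorem}

Theorems \ref{thm-introblowup} and \ref{thm-introlower} have a consequence which does not mention derived categories.

\begin{corollary}\label{cor-intropositivity}
Every smooth projective variety has a smooth blowup $X'$ with a line bundle $\cL$ such that, for each subvariety $Z\subset X'$ of dimension at least two, one of $\cL|_Z$ and $\cL^{-1}|_Z$ is big but neither is nef.
\end{corollary}

We do not have a formula for $\gamma(X)$ valid for all varieties of dimension at least three. See Question \ref{question} for a possible formula in the case of powers of one line bundle.

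\medskip\noindent\textbf{Conventions.} Throughout, $k$ is an algebraically closed field. A variety is an integral separated scheme of finite type over $k$, and subvarieties are closed. We write $\Dqc(X)$ for the unbounded derived category of quasi-coherent sheaves and $\Dp(X)$ for the subcategory of perfect complexes. Pullbacks, pushforwards and tensor products of complexes are derived. Projective bundles parametrize quotients. We abbreviate $\cL^{\otimes a}$ to $\cL^a$.

\section{Definitions and preliminaries}

\subsection{Generation by line bundles}

Let $X$ be a projective scheme over $k$. For a set $S$ of perfect complexes, $\langle S\rangle$ is the smallest thick triangulated subcategory of $\Dp(X)$ containing $S$. We say that $S$ \emph{generates} if $\langle S\rangle=\Dp(X)$. This is often called classical generation.

\begin{lemma}\label{lemma-basic}
Let $X$ be a projective scheme over $k$ and let $S$ be a set of perfect complexes on $X$.
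\begin{enumerate}
\item $S$ generates if and only if the only $M\in\Dqc(X)$ with $\RHom(G,M)=0$ for all $G\in S$ is $M=0$.
\item If $S$ generates, then so does $S\otimes\cL$ for any line bundle $\cL$.
\item If $S$ generates and $f:Y\to X$ is finite, then $f^*S$ generates $\Dp(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The category $\Dqc(X)$ is compactly generated and its compact objects are the perfect complexes \cite{BV}, so (i) follows from \cite[Lemma 2.2]{Nee}. Part (ii) is clear. Part (iii) follows from (i) and adjunction, since $f_*$ sends non-zero objects to non-zero objects; compare \cite[Lemma 2.4]{IO}.
\end{proof}

By (iii), we have $\gamma(Y)\le\gamma(X)$ whenever there is a finite morphism $Y\to X$, for instance a closed immersion. For inductive arguments it is better to ask for generation by all arithmetic progressions of a given length.

\begin{definition}
Let $r\ge2$. A line bundle $\cL$ on a projective variety is \emph{$r$-generating} if for every integer $a\ge1$ the $r$ line bundles
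\[
\cO,\ \cL^a,\ \cL^{2a},\ \dots,\ \cL^{(r-1)a}
\]
generate.
\end{definition}

For example, $\cO(1)$ on $\PP^{r-1}$ is $r$-generating by ($\ast$). The property is preserved by finite pullback.

\subsection{Complexes on projective spaces}

We need three standard consequences of Beilinson's theorem for unbounded complexes.

\begin{lemma}\label{lemma-beilinson}\leavevmode
\begin{enumerate}
\item If $G\in\Dqc(\PP^n)$ satisfies $\RG(G(-j))=0$ for $1\le j\le n$, then $G\cong\RG(G)\otimes_k\cO$.
\item Let $\pi:P\to B$ be the projectivization of a rank two vector bundle on a variety. If $M\in\Dqc(P)$ satisfies $\pi_*(M(-1))=0$, then $M\cong\pi^*\pi_*M$.
\item Let $x_0,x_1$ be coordinates on $\PP^1$ and let $G\in\Dqc(\PP^1)$. Assume that both maps $x_0,x_1:H^p(\PP^1,G(-1))\to H^p(\PP^1,G)$ vanish for all $p$. Then every cohomology sheaf of $G$ is a direct sum of copies of $\cO$ and $\cO(-1)$.
\end{enumerate}
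\end{lemma}

\begin{proof}
In (i), the cone of $\RG(G)\otimes\cO\to G$ is right orthogonal to $\cO,\dots,\cO(n)$, hence zero. In (ii), the cone $K$ of $\pi^*\pi_*M\to M$ satisfies $\pi_*K=\pi_*(K(-1))=0$. Since $\cO$ and $\cO(1)$ generate on the projective line over an affine scheme, $K=0$. For (iii), the resolution of the diagonal gives a triangle
\[
\RG(G(-1))\otimes\cO(-1)\xrightarrow{\ x_0\otimes x_1-x_1\otimes x_0\ }\RG(G)\otimes\cO\longrightarrow G.
\]
A morphism in the derived category of vector spaces which is zero on cohomology is zero. Hence the first arrow vanishes and the triangle splits.
\end{proof}

\section{Main result}\label{section-main}

We prove Theorem \ref{thm-introblowup} in the following slightly stronger form.

\begin{theorem}\label{thm-main}
Let $X$ be a smooth projective variety of dimension $n\ge1$. There is a composition $X'\to X$ of at most $n$ blowups in smooth centers of codimension two such that $X'$ has a $2$-generating line bundle.
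\end{theorem}

Both halves of the proof use the same notation. Given a projective variety $B$ and a line bundle $\cL$ on it, let
\[
\pi:P=\PP_B(\cO_B\oplus\cL)\longrightarrow B.
\]
The two components of the surjection $\pi^*(\cO_B\oplus\cL)\to\cO_P(1)$ are sections
\[
y_0\in H^0(P,\cO_P(1)),\qquad y_1\in H^0(P,\cO_P(1)\otimes\pi^*\cL^{-1}).
\]
Their zero divisors $S_0$ and $S_1$ are disjoint sections of $\pi$.

\subsection{Generation on towers of projective lines}

\begin{prop}\label{prop-tower}
Let $r\ge2$. If $\cL$ is $r$-generating on $B$, then $\cO_P(2S_0+2S_1)$ is $r$-generating on $P$.
\end{prop}

\begin{proof}
Let $a\ge2$ be an integer. For $0\le i,j\le r-1$ put
\[
\cN_{i,j}=\cO_P(aiS_0+ajS_1)\cong\cO_P(ai+aj)\otimes\pi^*\cL^{-aj}.
\]
It suffices to show that $\cT=\langle\cN_{0,0},\cN_{1,1},\dots,\cN_{r-1,r-1}\rangle$ is all of $\Dp(P)$.

Claim: $\cT$ contains every $\cN_{i,j}$.

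Let $i<j$. The cokernel of the inclusion $\cN_{i,i}\subset\cN_{j,j}$ lies in $\cT$. It is supported on the disjoint union of $S_0$ and $S_1$, so it is the direct sum of its parts supported on $S_0$ and on $S_1$. That is,
\[
\cN_{j,j}/\cN_{i,i}=(\cN_{j,i}/\cN_{i,i})\oplus(\cN_{i,j}/\cN_{i,i}).
\]
As $\cT$ is thick it contains both summands. It also contains $\cN_{i,i}$, hence it contains $\cN_{j,i}$ and $\cN_{i,j}$. This proves the claim.

Now let $M\in\Dqc(P)$ be right orthogonal to $\cT$, and set $c=a(r-1)$. Applying the claim to the pairs with $i+j=r-1$ gives
\[
\RHom_B(\cL^{-aj},\pi_*(M(-c)))=0\qquad(0\le j\le r-1).
\]
The line bundles $\cL^{-aj}$ in this range generate $\Dp(B)$, by the hypothesis and Lemma \ref{lemma-basic}(ii). Therefore $\pi_*(M(-c))=0$. By Lemma \ref{lemma-beilinson}(ii), there is $G\in\Dqc(B)$ with $M\cong\pi^*G\otimes\cO_P(c-1)$. Since $M$ is also right orthogonal to $\cN_{0,0}=\cO_P$, we get
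\[
0=\RG(P,M)=\RG\bigl(B,G\otimes\Sym^{c-1}(\cO_B\oplus\cL)\bigr)=\bigoplus_{j=0}^{c-1}\RHom_B(\cL^{-j},G).
\]
We have $c\ge2(r-1)\ge r$, so $G$ is right orthogonal to $r$ consecutive powers of $\cL$. These generate, so $G=0$ and $M=0$. We conclude by Lemma \ref{lemma-basic}(i).
\end{proof}

\subsection{Finite morphisms to towers}

The next lemma is a relative form of the construction of a pencil. What matters is that $\cL$ is arbitrary.

\begin{lemma}\label{lemma-pencil}
Let $f:Y\to B$ be a morphism of projective varieties with $Y$ smooth. Let $d\geq 1$ and assume all fibers of $f$ have dimension at most $d$. Let $\cL$ be any line bundle on $B$. Then there are a smooth closed subscheme $Z\subset Y$, empty or of pure codimension two, and a morphism
\[
f':\Bl_ZY\longrightarrow P=\PP_B(\cO_B\oplus\cL)
\]
all of whose fibers have dimension at most $d-1$.
\end{lemma}

\begin{proof}
Set $e=\dim P$. Choose a very ample line bundle $\cA$ on $Y$, and a line bundle $\cN_0$ such that $\cN_0$ and $\cN_0\otimes f^*\cL^{-1}$ are globally generated. Put $\cN=\cA^e\otimes\cN_0$ and
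\[
V=H^0(Y,\cN)\oplus H^0(Y,\cN\otimes f^*\cL^{-1}).
\]
For $s=(s_0,s_1)\in V$, let $Y_s\subset Y\times_BP$ be the zero scheme of $s_0y_1-s_1y_0$. Both $\cN$ and $\cN\otimes f^*\cL^{-1}$ are very ample. By Bertini's theorem, for general $s$ the scheme $Z=\{s_0=s_1=0\}$ is empty or smooth of pure codimension two, and then $Y_s=\Bl_ZY$. It remains to bound the fibers of the projection $Y_s\to P$ for general $s$.

Let $\Sigma\subset P\times V$ be the set of pairs $(p,s)$ such that the fiber of $Y_s$ over $p$ has dimension at least $d$. It is closed by upper semicontinuity of fiber dimension. Fix a closed point $p\in P$ and let $b=\pi(p)$. The fiber of $Y_s$ over $p$ is the zero locus of
\begin{equation}\label{equn-section}
s_0y_1(p)-s_1y_0(p)
\end{equation}
in $f^{-1}(b)$. It has dimension at least $d$ exactly when \eqref{equn-section} vanishes on one of the finitely many $d$-dimensional irreducible components $W$ of $f^{-1}(b)$, taken with reduced structure.

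For each such $W$, this vanishing is a linear condition on $s$ of codimension at least $e+1$. Indeed, since $\dim W\ge1$ we can choose $u,v\in H^0(Y,\cA)$ such that $u/v$ is a non-constant rational function on $W$, and $w\in H^0(Y,\cN_0)$ with $w|_W\ne0$. The sections $u^iv^{e-i}w$ of $\cN$, for $0\le i\le e$, are then linearly independent on $W$. The same argument applies to $\cN\otimes f^*\cL^{-1}$, and one of $y_0(p),y_1(p)$ is non-zero.

It follows that $\dim\Sigma\le\dim P+\dim V-(e+1)<\dim V$. Hence a general $s\in V$ is not in the image of $\Sigma$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Define varieties $B_j$ with line bundles $\cL_j$ as follows. Let $B_0=\Spec k$ and $\cL_0=\cO$, and for all $j\ge0$ let $B_{j+1}=\PP_{B_j}(\cO\oplus\cL_j)$. On $B_1=\PP^1$ take $\cL_1=\cO(1)$, and for $j\ge1$ take $\cL_{j+1}=\cO_{B_{j+1}}(2S_0+2S_1)$. Since $\cL_1$ is $2$-generating, Proposition \ref{prop-tower} shows that $\cL_j$ is $2$-generating for every $j\ge1$.

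Start with $X_0=X\to B_0$ and apply Lemma \ref{lemma-pencil} a total of $n$ times. We obtain blowups $X_n\to\dots\to X_1\to X_0$ in smooth centers, each empty or of codimension two, together with morphisms $f_j:X_j\to B_j$ whose fibers have dimension at most $n-j$. The morphism $f_n$ is proper and quasi-finite, hence finite. By Lemma \ref{lemma-basic}(iii), the line bundle $f_n^*\cL_n$ on $X'=X_n$ is $2$-generating.
\end{proof}

\begin{remark}
The surface $B_2$ is the blowup of $\PP^2$ in a point, and $\cL_2$ is the square of the line bundle considered in \cite{Lib}. In general $K_0(B_n)$ has rank $2^n$, while the classes of $\cO$ and $\cL_n$ span a subgroup of rank two. So passing to direct summands is essential in Theorem \ref{thm-main}.
\end{remark}

\section{The lower bound}\label{section-lower}

\begin{theorem}\label{thm-lower}
Let $X$ be a projective variety of dimension $n\ge1$, and let $\varphi:X\to Q$ be a finite surjective morphism to a product of projective spaces. Let $\cL_1,\dots,\cL_n$ be line bundles on $X$, each having a positive power which is numerically equivalent to the pullback of a line bundle on $Q$. Then $\cL_1,\dots,\cL_n$ do not generate $\Dp(X)$.
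\end{theorem}

Theorem \ref{thm-introlower} is the case where $\varphi:X\to\PP^n$ is a general linear projection from the embedding by a very ample power of $\cA$.

\subsection{Proof of the lower bound}

We construct sheaves whose Ext groups with the $\cL_j$ are small compared with their rank. As explained in the introduction, the construction is adapted from \cite{Ma} and \cite{IMW}.

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Let $x\in X$ be a smooth closed point, so that the skyscraper sheaf $\cO_x$ is perfect. We assume that
\begin{equation}\label{equn-point}
\cO_x\in\langle\cL_1,\dots,\cL_n\rangle
\end{equation}
and derive a contradiction.

\emph{Step 1: We may assume that $k=\overline{\mathbb F}_p$, and that $\cL_j^d\cong\varphi^*\cE_j$ for some integer $d>0$ and line bundles $\cE_j$ on $Q$.}

A numerically trivial line bundle on a projective variety has a positive power which is algebraically trivial \cite[Theorem 9.6.3]{Kle}. So there are $d>0$ and $\cE_j$ such that each $\cL_j^d\otimes\varphi^*\cE_j^{-1}$ is algebraically trivial. Spread out $X$, $\varphi$, $x$, the line bundles, and the connected families exhibiting these algebraic equivalences, over a finitely generated subring $R\subset k$. After enlarging $R$, the model of $X$ is flat and projective over $R$, the point $x$ is a section of its smooth locus, and all geometric fibers satisfy the hypotheses above.

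The relation \eqref{equn-point} is witnessed by finitely many perfect complexes, morphisms and identities between morphisms. By \cite[Proposition 3.20]{TT} it holds on the model after enlarging $R$ again. It therefore holds on the geometric fiber over a closed point of $\Spec R$. We may thus assume $k=\overline{\mathbb F}_p$. Over this field every point of a group scheme of finite type has finite order, so algebraically trivial line bundles are torsion. Replacing $d$ by a multiple completes this step.

\emph{Step 2: Construction of test sheaves.}

Writing each factor of $Q$ as a symmetric power of $\PP^1$ gives a finite surjection $(\PP^1)^n\to Q$. Precompose it with the $d$-th power map in each coordinate, and call the result $\sigma:(\PP^1)^n\to Q$. Then
\[
\sigma^*\cE_j\cong\cO(da_{j1},\dots,da_{jn})
\]
for some integers $a_{ji}$. Let $W$ be an irreducible component of $X\times_Q(\PP^1)^n$ which dominates $X$, with its reduced structure. The projections $f:W\to X$ and $g:W\to(\PP^1)^n$ are finite, and
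\[
f^*\cL_j\cong g^*\cO(a_{j1},\dots,a_{jn})\otimes\tau_j
\]
for line bundles $\tau_j$ with $\tau_j^d\cong\cO_W$. Put $\cN=g^*\cO(a_{11},a_{22},\dots,a_{nn})$. Let $F$ be the absolute Frobenius of $W$, and for $q=p^e$ define
\[
M_q=f_*F^e_*(\cN^q).
\]
This is a coherent sheaf on $X$ of rank $q^n\deg f$.

\emph{Step 3: Counting dimensions.}

Let $\cT\subset\Dp(X)$ consist of the objects $G$ such that
\[
\sum_i\dim_k\Ext^i(G,M_q)=O(q^{n-1})\quad\text{as }q\to\infty.
\]
This is a thick triangulated subcategory. We claim that it contains each $\cL_j$. By the projection formula, and because $k$ is perfect, $\Ext^i(\cL_j,M_q)$ has the same dimension as
\[
H^i\bigl(W,(\cN\otimes f^*\cL_j^{-1})^q\bigr)=H^i\bigl((\PP^1)^n,\ g_*(\tau_j^{-q})\otimes\cO(qc_1,\dots,qc_n)\bigr),
\]
where $c_l=a_{ll}-a_{jl}$. In particular $c_j=0$. By the K\"unneth formula, the total dimension of the cohomology of $K\otimes\cO(qc_1,\dots,qc_n)$ is $O(q^{n-1})$ when $K$ is a fixed line bundle on $(\PP^1)^n$. Line bundles generate, so the same is true for any fixed coherent sheaf $K$. Only finitely many sheaves $g_*(\tau_j^{-q})$ occur as $q$ varies, and the claim follows.

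By \eqref{equn-point} we get $\cO_x\in\cT$. But the Koszul resolution of $\cO_x$ gives $\Ext^n(\cO_x,M_q)\cong M_q/\mathfrak m_xM_q$, whose dimension is at least the rank of $M_q$, hence at least $q^n$. This is a contradiction.
\end{proof}

\subsection{Some consequences}

\begin{corollary}\label{cor-subvariety}
Let $X$ be a projective variety of positive dimension. Then $\gamma(X)\ge2$. If $Z\subset X$ is a subvariety of Picard rank one, or a product of projective spaces, then $\gamma(X)\ge\dim Z+1$.
\end{corollary}

\begin{proof}
If one line bundle generates then so does $\cO_X$, which contradicts Theorem \ref{thm-introlower}. The second statement follows from Theorem \ref{thm-lower} and the inequality $\gamma(X)\ge\gamma(Z)$.
\end{proof}

Next, Ulrich sheaves always exist if one allows infinite rank.

\begin{corollary}
Let $X\subset\PP^N$ be a projective variety of dimension $n\ge1$. There is a non-zero quasi-coherent sheaf $\cF$ on $X$ such that $H^i(X,\cF(-j))=0$ for all $i$ and all $1\le j\le n$.
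\end{corollary}

\begin{proof}
By Theorem \ref{thm-introlower} and Lemma \ref{lemma-basic}(i), there is a non-zero $M\in\Dqc(X)$ right orthogonal to $\cO(1),\dots,\cO(n)$. Let $\varphi:X\to\PP^n$ be a finite linear projection. By Lemma \ref{lemma-beilinson}(i), the pushforward of each cohomology sheaf of $M$ is a direct sum of copies of $\cO_{\PP^n}$. Take $\cF$ to be any non-zero cohomology sheaf.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-intropositivity}]
Take $X'$ and $\cL$ as in Theorem \ref{thm-introblowup}, and let $Z\subset X'$ be a subvariety with $\dim Z\ge2$. Then $\cO_Z$ and $\cL|_Z$ generate $\Dp(Z)$. We use two facts about a line bundle on a proper variety whose powers generate: it or its inverse is big \cite[Theorem 1.1]{IO}, and if it is nef then it is ample \cite[Lemma 3.20]{IO}. The first gives the statement on bigness. By the second, if $\cL|_Z$ or $\cL^{-1}|_Z$ were nef then it would be ample, contradicting Theorem \ref{thm-introlower}.
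\end{proof}

\section{Examples}\label{section-examples}

\subsection{Toric varieties}

\begin{proof}[Proof of Theorem \ref{thm-introtoric}]
Start with $\PP^{r-1}$ and the $r$-generating line bundle $\cO(1)$, and apply Proposition \ref{prop-tower} a total of $n-r+1$ times. The result is a variety $X$ of dimension $n$ with $\gamma(X)\le r$. It is smooth, projective and toric, since at each step we projectivize a sum of line bundles on a smooth projective toric variety. Each step has a section, so $X$ contains $\PP^{r-1}$. Hence $\gamma(X)\ge r$ by Corollary \ref{cor-subvariety}.
\end{proof}

\subsection{Surfaces}

On an arbitrary surface with a negative curve we have no supply of disconnected divisors. Instead we use the nilpotent functions on a large thickening of the curve.

\begin{prop}\label{prop-negativecurve}
Let $X$ be a smooth projective surface, let $C\subset X$ be an integral curve with $C^2<0$, and let $A$ be a very ample divisor. Then $\cO_X$ and $\cO_X(A+mC)$ generate $\Dp(X)$ for all $m\gg0$.
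\end{prop}

\begin{proof}
Let $\cI=\cO_X(-C)$ be the ideal of $C$. Since $\cO_C(-C)$ is ample, there is an integer $i\ge1$ such that $\cO_C(-eC-2A)$ is globally generated and has vanishing $H^1$ for all $e\ge i$. Filtering by powers of $\cI$, we see that its sections lift to every thickening of $C$. By Nakayama's lemma,
\begin{equation}\label{equn-gg}
\cO_{lC}(-eC-2A)\text{ is globally generated for all }e\ge i\text{ and }l\ge1.
\end{equation}
Fix $m\ge2i$. Let $M\in\Dqc(X)$ satisfy
\[
\RG(X,M)=\RG(X,M(-A-mC))=0.
\]
We must show that $M=0$. Let $\cF^p$ be the $p$-th cohomology sheaf of $M$, let $\cF^p[l]\subset\cF^p$ be the subsheaf killed by $\cI^l$, and let $\cH^p_l$ be the $p$-th cohomology sheaf of the derived restriction of $M$ to $lC$. There are exact sequences
\begin{equation}\label{equn-ses}
0\longrightarrow\cF^p/\cI^l\cF^p\longrightarrow\cH^p_l\longrightarrow\cF^{p+1}[l]\otimes\cO_X(-lC)\longrightarrow0.
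\end{equation}
Put $Y=mC$. Choose $s_0,s_1\in H^0(X,\cO_X(A))$ without common zeros on $C$. They define a finite morphism $\rho:Y\to\PP^1$ with $\rho^*\cO(1)=\cO_Y(A)$.

\emph{Step 1: Each $\rho_*\cH^p_m$ is a direct sum of copies of $\cO$ and $\cO(-1)$.}

Let $s$ be $s_0$ or $s_1$, and let $D=\operatorname{div}(s)+mC$. The object $M\otimes\cO_D$ is the cone of a morphism $M(-A-mC)\to M$, so $\RG(X,M\otimes\cO_D)=0$. Multiplication by $s$ on $Y$ factors as
\[
\cO_Y(-A)\xrightarrow{\ s\ }\cO_D\longrightarrow\cO_Y.
\]
It therefore induces the zero map $\RG(X,M\otimes\cO_Y(-A))\to\RG(X,M\otimes\cO_Y)$. Now apply Lemma \ref{lemma-beilinson}(iii) to $\rho_*(M|_Y)$.

\emph{Step 2: Each $\cH^p_m$ is killed by $\cI^i$.}

A section $u\in H^0(Y,\cO_Y(-2A))$ induces a morphism $\rho_*\cH^p_m\to(\rho_*\cH^p_m)(-2)$. By Step 1 every such morphism is zero, so $u$ acts as zero on $\cH^p_m$. By \eqref{equn-gg}, the subsheaf
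\[
\cI^i\cO_Y(-2A)\cong\cO_{(m-i)C}(-iC-2A)
\]
of $\cO_Y(-2A)$ is generated by global sections. This proves the assertion.

\emph{Step 3: With $\cG^p=\cF^p[i]$, we have $\cH^p_m\cong\cG^p\oplus\cG^{p+1}(-mC)$.}

Step 2 and \eqref{equn-ses} give $\cI^i\cF^p=\cI^m\cF^p$ and $\cF^p[m]=\cF^p[i]$ for all $p$. The natural map $\cG^p\to\cF^p/\cI^i\cF^p$ is then an isomorphism. To see this, work on an affine open where $C$ has equation $t$, and recall that $m\ge2i$. For a section $x$ of $\cF^p$ we can write $t^ix=t^{2i}y$, and then $x-t^iy$ lies in $\cG^p$. This gives surjectivity. If $t^iy$ lies in $\cG^p$, then $y$ lies in $\cF^p[2i]=\cF^p[i]$, so $t^iy=0$. This gives injectivity.

So the sequence \eqref{equn-ses} for $l=m$ has outer terms $\cG^p$ and $\cG^{p+1}(-mC)$. Restriction from $mC$ to $iC$ maps it to the sequence \eqref{equn-ses} for $l=i$. On the left terms this map is an isomorphism. On the right terms it is locally multiplication by $t^{m-i}$, which is zero because $m-i\ge i$. Hence $\cH^p_m\to\cH^p_i$ lands in $\cF^p/\cI^i\cF^p\cong\cG^p$ and splits the sequence.

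\emph{Step 4: $\cG^p=0$ for all $p$.}

By Steps 1 and 3, both $\rho_*\cG^p$ and $\rho_*(\cG^p(-mC))$ are direct summands of sums of copies of $\cO$ and $\cO(-1)$. The first fact shows that $\cG^p(A)$ is globally generated. The second shows that $\cG^p(-mC-A)$ has no non-zero global sections. But
\[
\cG^p(-mC-A)=\cG^p(A)\otimes_{\cO_{iC}}\cO_{iC}(-mC-2A)
\]
is globally generated by \eqref{equn-gg}. So it is zero.

\emph{Step 5: $M=0$.}

By Steps 3 and 4 we have $\cF^p[1]=0$ and $\cI\cF^p=\cF^p$ for all $p$. Thus $M(-C)\to M$ is an isomorphism, and our assumption becomes $\RG(X,M)=\RG(X,M(-A))=0$. Let $\varphi:X\to\PP^2$ be a finite morphism with $\varphi^*\cO(1)=\cO_X(A)$. By Lemma \ref{lemma-beilinson}(i), each $\varphi_*\cF^p$ is a direct sum of copies of $\cO(-1)$.

Choose a standard affine chart $\Spec R\subset\PP^2$ which meets $\varphi(C)$, and let $\Spec R'$ be its preimage. Let $I\subsetneq R'$ be the ideal of $C$ and let $N$ be the $R'$-module corresponding to $\cF^p$. Then $N$ is free over $R$, and $IN=N$. The $R'$-linear injection $N\to\Hom_R(R',N)$, $x\mapsto(b\mapsto bx)$, embeds $N$ in a direct sum of copies of $\Hom_R(R',R)$. The latter is a finitely generated torsion-free module over the domain $R'$. The image $N'$ of $N$ in any one copy satisfies $IN'=N'$. By Nakayama's lemma it is killed by an element of $1+I$, so it is zero. Thus $N=0$. Since $\varphi_*\cF^p$ is a direct sum of line bundles, $\cF^p=0$.
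\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-introsurface}]
We have $2\le\gamma(X)\le3$ by Corollary \ref{cor-subvariety} and ($\ast$). If $X$ contains a curve of negative self-intersection, then $\gamma(X)=2$ by Proposition \ref{prop-negativecurve}.

Suppose there is no such curve and that two line bundles generate. After twisting we may assume they are $\cO_X$ and $\cL$. By \cite[Theorem 1.1]{IO}, one of $\cL$ and $\cL^{-1}$ is big. On a smooth projective surface without curves of negative self-intersection, every big line bundle is ample; see for example \cite[Lemma 5.3]{IO}. This contradicts Theorem \ref{thm-introlower}.
\end{proof}

\begin{example}
Every abelian surface has $\gamma=3$. A K3 surface has $\gamma=2$ if and only if it contains a smooth rational curve. The Hirzebruch surface $\mathbb F_2$ has $\gamma=2$ while its deformation $\PP^1\times\PP^1$ has $\gamma=3$, so $\gamma$ is not a deformation invariant.
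\end{example}

We end with the question left open by these results.

\begin{question}\label{question}
Let $\cL$ be a line bundle on a projective variety $X$ whose powers generate $\Dp(X)$. Let $d$ be the largest dimension of a subvariety on which $\cL$ or $\cL^{-1}$ is ample. By Theorem \ref{thm-introlower}, at least $d+1$ powers of $\cL$ are needed to generate. Do $d+1$ suitably chosen powers always suffice?
\end{question}

The answer is yes for ample line bundles, and for the line bundles constructed in Theorem \ref{thm-main}, Theorem \ref{thm-introtoric} and Proposition \ref{prop-negativecurve}.

\end{document}
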